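# A short proof of the automorphism theorem for large-type free-of-infinity Artin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vaskou proved that the automorphism group of a large-type free-of-infinity Artin group of rank at least 3 is generated by conjugations, graph automorphisms and the global inversion. We give a short proof from classical facts. A parity argument replaces the classification of dihedral Artin subgroups, and an equilateral metric on the Deligne complex replaces the Gauss–Bonnet analysis. No algebraic reconstruction of the complex is needed.

## 1. Introduction

Let $S$ be a finite set with $|S|\ge 3$. Let $\Gamma$ be the complete graph on $S$, with each edge $\{s,t\}$ labelled by an integer $m_{st}\ge 3$. The associated *large-type free-of-infinity Artin group* is
$$A=\langle\, S \mid \underbrace{sts\cdots}_{m_{st}}=\underbrace{tst\cdots}_{m_{st}}\ \text{ for } s\neq t \,\rangle .$$
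Let $A'$ be a second such group, with data $S'$ and $m'$. We write $\operatorname{Aut}(\Gamma)$ for the group of label-preserving permutations of $S$.

**Theorem** (Vaskou [V2]). *For every isomorphism $\varphi\colon A\to A'$ there are a unique $g\in A'$, a unique label-preserving bijection $\sigma\colon S\to S'$ and a unique $\varepsilon\in\{\pm1\}$ such that*
$$\varphi(s)=g\,\sigma(s)^{\varepsilon}g^{-1}\qquad\text{for all } s\in S.$$
*Consequently,*
$$\operatorname{Aut}(A)\cong A\rtimes(\operatorname{Aut}(\Gamma)\times\mathbb Z/2)\qquad\text{and}\qquad \operatorname{Out}(A)\cong\operatorname{Aut}(\Gamma)\times\mathbb Z/2 .$$

### Previous work

Crisp [C] used fixed sets in the Deligne complex to study automorphisms of large-type Artin groups with connected triangle-free graphs. Charney and Crisp [CC] treated the affine types $\widetilde A_n$, which include the triangle with labels $(3,3,3)$, using mapping class groups.

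Vaskou's proof of the Theorem has two parts. The first, in [V1], shows that isomorphisms preserve the conjugates of the subgroups $\langle s,t\rangle$. It classifies all dihedral Artin subgroups and distinguishes the parabolic ones from the "exotic" ones, which arise from $(3,3,3)$ triangles. The second, in [V2], analyses triangles of fixed trees using disc diagrams, the Gauss–Bonnet formula and the "systems of arrows" of [V1]. It then reconstructs the Deligne complex algebraically.

Huang, Osajda and Vaskou [HOV] extended the Theorem to a larger class of graphs by computing the automorphism group of an intersection graph. They too must single out the exotic subgroups. For labels at least 4, Blufstein, Martin and Vaskou [BMV] describe all homomorphisms with sufficiently large image, using the classification of centralisers and the triangle analysis of [V2].

### What is new

The statement is Vaskou's; what is new is the proof. It treats all labels at once and uses no result from the papers above. There are three simplifications.

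1. **Parity.** A hyperbolic element with non-solvable centraliser is divisible by 2 in the abelianisation (Lemma 2), so it cannot be the image of a generator. We never classify centralisers or dihedral subgroups.
2. **An equilateral metric.** We metrise the Deligne complex as though every label were 3. A triangle of fixed trees then has all angles at least $\pi/3$, so it is flat.
3. **No reconstruction.** The conjugating element $g$ is read off directly as the common centre of finitely many triangles.

The only computation is a product of $2\times2$ matrices (Lemma 1), and it serves both halves of the proof.

Several ideas are borrowed. The use of fixed trees goes back to [C], and the study of minimal sets of hyperbolic elements is central to [V1]. Propositions 3 and 4 reprove, in our setting, results of [V1] and [V2] respectively. The weights in Proposition 4 are a numerical form of Vaskou's arrows. Lemma 1(a) also follows from the list of shortest relations in [MP, Lemma 3.1].

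## 2. Background

### Facts about Artin groups

For $T\subseteq S$ put $A_T=\langle T\rangle$, and write $A_{st}=\langle s,t\rangle$. The *height* $\operatorname{ht}\colon A\to\mathbb Z$ is the homomorphism sending every generator to 1. We write $[g]$ for the image of $g$ in the abelianisation $A^{\rm ab}$, and $C(g)$ for the centraliser of $g$.

- **(A1)** [L] The subgroup $A_T$ is the Artin group on $T$, and $A_T\cap A_U=A_{T\cap U}$.
- **(A2)** [AS, Lemma 6] If $s^{k_1}t^{k_2}\cdots s^{k_{2l-1}}t^{k_{2l}}=1$ with $l\geq 1$ and all $k_i\ne0$, then $l\ge m_{st}$. In particular, no nontrivial power of $s$ commutes with $t$.
- **(A3)** [BS] The centre of $A_{st}$ is generated by a positive power $z_{st}$ of $st$.

The *Deligne complex* $X$ has as vertices the cosets $gA_T$ with $|T|\le2$. We call $|T|$ the *type* of the vertex, so the vertices of type 0 are the elements of $A$. For each $g\in A$ and each pair $\{s,t\}$ there is a quadrilateral, which we call a *kite*, with consecutive vertices
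$$g,\quad g\langle s\rangle,\quad gA_{st},\quad g\langle t\rangle .$$
Cutting each kite along its diagonal from $g$ gives the usual simplicial structure. The group $A$ acts on $X$ by left multiplication, preserving types.

- **(A4)** [CD] The complex $X$ is simply connected.

### Facts about CAT(0) spaces and trees

- **(G1)** [BH, II.5.4–5.6] A simply connected piecewise Euclidean 2-complex with finitely many shapes of cells is CAT(0) if every cycle in every vertex link has length at least $2\pi$.
- **(G2)** [B], [BH, II.6.8] A cellular isometry $g$ of such a CAT(0) complex is either *elliptic* (it fixes a point) or *hyperbolic*. In the second case the union of its axes is a convex subspace $\operatorname{Min}(g)=Y\times\mathbb R$. The centraliser of $g$ preserves this product, acting by isometries on $Y$ and by translations on $\mathbb R$. The element $g$ acts trivially on $Y$ and nontrivially on $\mathbb R$.
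- **(G3)** [BH, II.1.7, II.2.9] The angles of a geodesic triangle in a CAT(0) space sum to at most $\pi$. If the sum is $\pi$, the convex hull of the triangle is isometric to the solid Euclidean comparison triangle.
- **(G4)** [Se, I.6.5] Let a group act on a tree without inversions. If $x$, $y$ and $xy$ each have a fixed point (equivalently, a bounded orbit), then $x$ and $y$ have a common fixed point.

### The equilateral metric

Cut a Euclidean equilateral triangle of side 1 along the three segments joining its centre to the midpoints of its sides. Give every kite of $X$ the shape of the resulting pieces, with angles $2\pi/3$, $\pi/2$ and $\pi/3$ at vertices of types 0, 1 and 2 respectively.

For $g\in A$ and distinct $a,b,c\in S$, the three kites at $g$ given by the pairs in $\{a,b,c\}$ form a unit equilateral triangle, which we call a *tile*. Its centre is $g$, and the midpoints of its sides are $g\langle a\rangle$, $g\langle b\rangle$ and $g\langle c\rangle$.

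The vertex links are as follows.

- At type 0, the link is the complete graph on $S$, with edges of length $2\pi/3$.
- At type 1, the link of $g\langle s\rangle$ is the complete bipartite graph on the sets $g\langle s\rangle$ and $S\setminus\{s\}$, with edges of length $\pi/2$.
- At type 2, the link of $gA_{st}$ has one edge of length $\pi/3$ for each $h\in gA_{st}$, joining $h\langle s\rangle$ to $h\langle t\rangle$. By (A2), each cycle has at least $2m_{st}\ge6$ edges.

By (A4) and (G1), $X$ is CAT(0).

Let $E\subset X$ be the graph formed by the edges joining type 1 to type 2. Points outside $E$ have trivial stabiliser. A point of $E$ that is not a vertex of type 2 has stabiliser conjugate to some $\langle s\rangle$. Since fixed sets are convex, we obtain two facts.

- If $g\neq1$ is elliptic, then $\operatorname{Fix}(g)$ is a subtree of $E$, possibly a single vertex.
- A non-cyclic subgroup fixes at most one point, and such a point is a vertex of type 2.

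## 3. Hexagons in links

Consider a reduced (that is, non-backtracking) edge path in the link of $gA_{st}$. Its edges are group elements $h_0,h_1,\dots$. The quotients $h_{i-1}^{-1}h_i$ are alternately powers of $s$ and of $t$, with exponents
$$k_i=\operatorname{ht}(h_i)-\operatorname{ht}(h_{i-1})\ne0 .$$
We call the $k_i$ the *jumps* of the path. A path with three edges has two jumps, and a hexagon has six.

**Lemma 1.** *Consider the link of $gA_{st}$.*

(a) *If it contains a hexagon, with jumps $k_1,\dots,k_6$, then $m_{st}=3$ and $k_{i+3}=-k_i$ for $i=1,2,3$. If moreover $k_1$ and $k_3$ have the same sign, then $k_2$ has that sign too.*

(b) *If three distinct reduced paths with three edges have the same initial vertex and the same terminal vertex, then $m_{st}=3$ and each of these paths has two equal jumps.*

*Proof.* (a) By (A2), $m_{st}=3$. After possibly exchanging $s$ and $t$, the hexagon gives a relation
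$$s^pt^qs^r=t^Ps^Qt^R,\qquad (p,q,r)=(k_1,k_2,k_3),\quad (P,Q,R)=(-k_6,-k_5,-k_4).$$
Apply the homomorphism $A_{st}\to SL_2(\mathbb Z)$ given by $s\mapsto\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $t\mapsto\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$. We get
$$\begin{pmatrix}1-pq&p+r-pqr\\-q&1-qr\end{pmatrix}=\begin{pmatrix}1-QR&Q\\-(P+R-PQR)&1-PQ\end{pmatrix}.$$
The off-diagonal entries give
$$p+q+r=q+Q+pqr,\qquad P+Q+R=q+Q+PQR .$$
The two left sides are the height of the same element, so $pqr=PQR\neq0$. The diagonal entries give $pq=QR$ and $qr=PQ$. Hence $r=P$, $p=R$ and $q=Q$, which says that $k_{i+3}=-k_i$. The upper right entry now reads $q(1+pr)=p+r$, which gives the claim about signs.

(b) Let the paths have jumps $(i,j)$, $(i',j')$ and $(i'',j'')$. The link has no cycle with fewer than six edges, so any two of the paths form a hexagon. Thus $m_{st}=3$. The hexagon formed by the first two paths has jumps $(i,j,*,-j',-i',*)$, so (a) gives $(i',j')=(j,i)$. Likewise $(i'',j'')=(j,i)$ and $(i'',j'')=(j',i')=(i,j)$. So all these jumps are equal. ∎

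## 4. Isomorphisms preserve vertices of type 2

**Lemma 2.** *If $g\in A$ is hyperbolic and $C(g)$ is not solvable, then $[g]\in2A^{\rm ab}$.*

*Proof.* Write $\operatorname{Min}(g)=Y\times\mathbb R$. As usual in dimension two, $Y$ is an $\mathbb R$-tree. Indeed, $X$ is locally a cone over a graph, so two segments of $Y$ meeting at an angle strictly between $0$ and $\pi$ would span a flat sector in $Y$. This would make $Y\times\mathbb R$ three-dimensional.

The kernel of $C(g)\to\operatorname{Isom}(Y)\times\mathbb R$ fixes a line pointwise, so it is cyclic. If $Y$ were isometric to an interval of $\mathbb R$ (possibly a point), then $C(g)$ would be solvable. So $Y$ contains a tripod. This gives an axis $L$ of $g$ and three $g$-invariant flat strips which have $L$ as a boundary line and are otherwise disjoint.

Three such strips do not fit locally in a plane, so $L$ misses the interiors of the kites. Thus $L$ is an edge path. It contains no vertex of type 0, because any two edges at such a vertex make an angle of $2\pi/3<\pi$. Hence $L\subset E$.

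Choose one of the strips. Along each edge $e$ of $L$, this strip starts out in a single kite. Let $c(e)\in A$ be the type 0 vertex of that kite. Since $g$ preserves the strip,
$$c(ge)=g\,c(e).$$
Let $e$ and $e'$ be consecutive edges of $L$, meeting at a vertex $v$. The three strips trace three distinct reduced paths of length $\pi$ from $e$ to $e'$ in the link of $v$.

- If $v$ has type 1, the path of the chosen strip consists of two kites with the same type 0 vertex. So $c(e')=c(e)$.
- If $v$ has type 2, the paths have three edges. By Lemma 1(b), $c(e')=c(e)\,a^kb^k$ for some $k\in\mathbb Z$ and some $a,b\in S$ with $m_{ab}=3$. The relation $aba=bab$ gives $[a]=[b]$, so $[c(e')]-[c(e)]=2k[a]$.

Summing along $L$ from $e$ to $ge$ gives $[g]=[c(ge)]-[c(e)]\in2A^{\rm ab}$. ∎

Let $X'$ be the Deligne complex of $A'$.

**Proposition 3.** *Let $\varphi\colon A\to A'$ be an isomorphism. For each pair $\{s,t\}\subset S$, the group $\varphi(A_{st})$ fixes exactly one point $v_{st}$ of $X'$, which is a vertex of type 2. Distinct pairs give distinct vertices.*

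*Proof.* *Step 1: $\varphi(s)$ is elliptic for every $s\in S$.* Choose $t,u\in S$ with $s,t,u$ distinct. The elements $z_{st}$ and $z_{su}$ commute with $s$, so they act on the tree $\operatorname{Fix}(s)$. They fix its distinct vertices $A_{st}$ and $A_{su}$ respectively.

No nontrivial power of $z_{st}$ fixes an edge at the vertex $A_{st}$. Otherwise it would be conjugate in $A_{st}$ to a power of $s$ or $t$, and that power would be central in $A_{st}$, contrary to (A2). The same holds for $z_{su}$ at $A_{su}$. Remove an open edge between these two vertices. Ping-pong on the two remaining components shows that $z_{st}$ and $z_{su}$ generate a free group of rank 2.

So $C(s)$ is not solvable. Also $[s]\notin2A^{\rm ab}$, because $\operatorname{ht}(s)=1$. Both properties pass to $\varphi(s)$, which is therefore elliptic by Lemma 2.

*Step 2: $\varphi(A_{st})$ fixes a point.* Put $x=\varphi(s)$, $y=\varphi(t)$ and $z=\varphi(z_{st})$. Then $z$ is a power of $xy$ and commutes with $x$ and $y$. If $z$ were hyperbolic, the translation homomorphism $C(z)\to\mathbb R$ from (G2) would vanish on the elliptic elements $x$ and $y$ but not on $z\in\langle x,y\rangle$. This is absurd, so $z$ is elliptic.

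The group $\langle x,y\rangle$ therefore acts on the tree $\operatorname{Fix}(z)$. The elements $x$ and $y$ have bounded orbits. So does $xy$, since one of its powers acts trivially. By (G4), $\langle x,y\rangle$ fixes a point $v_{st}$. As this group is not cyclic, the point is unique and is a vertex of type 2.

*Step 3: distinctness.* The stabiliser $H$ of $v_{st}$ is conjugate to some $A'_{ab}$. By Step 2 applied to $\varphi^{-1}$, the group $\varphi^{-1}(H)$ fixes a point of $X$. If $v_{st}=v_{s_1t_1}$, this point is fixed by both $A_{st}$ and $A_{s_1t_1}$. It is then equal to both of the vertices $A_{st}$ and $A_{s_1t_1}$, so $\{s,t\}=\{s_1,t_1\}$. ∎

## 5. Triangles of fixed trees

**Proposition 4.** *Let $x_1,x_2,x_3\in A$ be nontrivial elements. Suppose that the three intersections $\operatorname{Fix}(x_i)\cap\operatorname{Fix}(x_j)$, for $i<j$, are three distinct vertices of type 2. Then the geodesic triangle on these vertices is the boundary of a tile.*

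*Proof.* *Step 1: the triangle is flat.* Each side lies in one of the trees $\operatorname{Fix}(x_i)\subset E$. Two of these trees share only a vertex, so the two sides at a corner start along different edges. They therefore make an angle of at least $\pi/3$. By (G3), all three angles equal $\pi/3$, and the triangle bounds an isometrically embedded Euclidean equilateral triangle $F$.

If $F$ meets the interior of a kite, the intersection is closed in that interior. It is also open, by invariance of domain, since $\partial F\subset E$. Hence $F$ is a union of kites. Each type 0 vertex of $F$ is interior to $F$, so it is surrounded in $F$ by exactly three kites, and these form a tile.

Thus $F$ is tiled by unit equilateral triangles. Filling it row by row from one side shows that its side length is an integer $n$ and that the tiling is the usual one. Use coordinates
$$F=\{(\xi_1,\xi_2,\xi_3):\ \xi_r\ge0,\ \xi_1+\xi_2+\xi_3=n\},$$
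in which the tiles are cut out by the lines $\xi_r=j$ with $j\in\mathbb Z$. We assume $n\ge2$ and derive a contradiction.

*Step 2: weights.* Suppose that two tiles of $F$ share a side on the line $\xi_r=j$. Let $c^+$ and $c^-$ be their centres, with $c^+$ in the region $\xi_r>j$. Give the common side the *weight* $\operatorname{ht}(c^+)-\operatorname{ht}(c^-)$. It is nonzero, since $c^+$ and $c^-$ are distinct elements of one coset of type 1.

The six tiles at an interior lattice point $(i,j,k)$ give a hexagon in its link. Going around the point from a suitable tile, we cross $\xi_1=i$ upwards, then $\xi_2=j$ downwards, then $\xi_3=k$ upwards. We then cross the same three lines, in the same order, in the opposite directions. By Lemma 1(a), opposite sides at the point have equal weights.

So the weight is constant along each line $\xi_r=j$ with $0<j<n$. Call it $w_r(j)$. The first three jumps of the hexagon are $w_1(i),\,-w_2(j),\,w_3(k)$, so Lemma 1(a) also gives:
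$$w_1(i),\ w_2(j),\ w_3(k)\ \text{ do not all have the same sign.}\tag{1}$$

Now take a boundary lattice point $(j,n-j,0)$ with $0<j<n$. The three tiles there give a reduced path with three edges in its link, with jumps $-w_1(j)$ and $w_2(n-j)$. One of the $x_i$, call it $x$, fixes this side of $F$ pointwise, and so fixes both ends of the path. Since $x$ fixes an edge, it has infinite order. As $A$ acts freely on the set of kites, the path and its images under $x$ and $x^2$ are distinct. By Lemma 1(b), the two jumps are equal. The same applies on all three sides of $F$, so
$$w_r(j)=-w_{r'}(n-j)\qquad\text{for } r\ne r' \text{ and } 0<j<n.\tag{2}$$

*Step 3: the contradiction.* By (2), $w_1(j)=-w_3(n-j)=w_2(j)$, and similarly $w_2=w_3$. So the $w_r$ are a single function $w$, and $w(n-j)=-w(j)$.

For $1\le j\le n-2$, apply (1) at the point $(1,j,n-1-j)$. It says that $w(1)$, $w(j)$ and $-w(j+1)$ do not all have the same sign. So if $w(j)$ has the sign of $w(1)$, then so does $w(j+1)$. By induction, $w(n-1)$ has the sign of $w(1)$. This contradicts $w(n-1)=-w(1)$. Hence $n=1$. ∎

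## 6. Proof of the Theorem

Let $\varphi\colon A\to A'$ be an isomorphism. By Proposition 3,
$$\operatorname{Fix}(\varphi(s))\cap\operatorname{Fix}(\varphi(t))=\{v_{st}\},$$
and these vertices are distinct for distinct pairs. By Proposition 4, for any distinct $s,t,u\in S$, the geodesic triangle on $v_{st},v_{tu},v_{su}$ bounds a tile of $X'$. Let $g_{stu}\in A'$ be its centre.

**The conjugating element.** Fix $s\in S$. The vertices $v_{st}$ with $t\ne s$ lie in the tree $\operatorname{Fix}(\varphi(s))$. There are at least two of them, and any two are two edges apart. So they have a common neighbour $p_s$ in this tree, and $p_s$ is the midpoint of every segment $[v_{st},v_{su}]$.

The midpoints $p_s$ and $p_t$ of two sides of the tile for $\{s,t,u\}$ are cosets $g_{stu}\langle a\rangle$ and $g_{stu}\langle b\rangle$ with $a\ne b$. By (A1),
$$p_s\cap p_t=\{g_{stu}\}.$$
So triples sharing two elements give the same centre, and hence all triples give the same centre $g$.

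Thus $p_s=g\langle\sigma(s)\rangle$ for an injection $\sigma\colon S\to S'$. The same argument for $\varphi^{-1}$ gives $|S'|\le|S|$, so $\sigma$ is a bijection. Since $\varphi(s)$ fixes $p_s$, we have
$$\varphi(s)=g\,\sigma(s)^{\varepsilon_s}g^{-1}$$
for some integer $\varepsilon_s$. Applying $\operatorname{ht}\circ\varphi^{-1}$ shows that $\varepsilon_s$ divides 1, so $\varepsilon_s=\pm1$.

**Signs and labels.** The map $\varphi$ sends $A_{st}$ onto $gA'_{\sigma(s)\sigma(t)}g^{-1}$. So it sends $z_{st}$ to a generator of the centre of that group, which has nonzero height by (A3). Since $z_{st}$ is a power of $st$, this height is a multiple of $\varepsilon_s+\varepsilon_t$. Hence all the $\varepsilon_s$ are equal to one sign $\varepsilon$.

Applying (A2) to the image of the defining relation of $A_{st}$ gives $m'_{\sigma(s)\sigma(t)}\le m_{st}$. Using $\varphi^{-1}$ gives the reverse inequality. So $\sigma$ preserves labels.

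**Uniqueness.** Suppose that $\varphi$ is given by a triple $(g,\sigma,\varepsilon)$. Then $\varepsilon=\operatorname{ht}(\varphi(s))$ and $v_{st}=gA'_{\sigma(s)\sigma(t)}$. These cosets determine the image under $\sigma$ of every pair. Since $|S|\ge3$, they determine $\sigma$, and by (A1) their intersection is $\{g\}$.

**The automorphism group.** Label-preserving permutations of $S$ and the global inversion $s\mapsto s^{-1}$ respect the defining relations, and the inversion commutes with the permutations. So there is a homomorphism
$$A\rtimes(\operatorname{Aut}(\Gamma)\times\{\pm1\})\to\operatorname{Aut}(A),\qquad (g,\sigma,\varepsilon)\mapsto\big(s\mapsto g\,\sigma(s)^\varepsilon g^{-1}\big).$$
We have just shown that it is bijective. It maps $A$ onto $\operatorname{Inn}(A)$, so $\operatorname{Out}(A)\cong\operatorname{Aut}(\Gamma)\times\mathbb Z/2$. ∎

**Remark.** The invariance of the Deligne complex under isomorphisms [V2, Theorem B] now follows as a corollary. If $\varphi$ is given by $(g,\sigma,\varepsilon)$, then
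$$hA_T\longmapsto\varphi(hA_T)\,g=\varphi(h)\,g\,A'_{\sigma(T)}$$
is a $\varphi$-equivariant isomorphism $X\to X'$. By the uniqueness of $g$, these maps are compatible with composition. In particular, $\operatorname{Aut}(A)$ acts on $X$.
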